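\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Maximum principles for nonlocal Pucci operators: symmetry and symmetry breaking of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fully nonlinear nonlocal equations
$$-Iu(x)\equiv-\int_{\R^n}\frac{G\big(u(x+y)+u(x-y)-2u(x)\big)}{|y|^{n+\alpha}}\,dy=f(u(x)).$$
The extremal operators $M^+$ and $M^-$ of Caffarelli and Silvestre belong to this class. For $n\ge2$ and piecewise $C^1$ functions $G$, we prove that the Gidas--Ni--Nirenberg theorem on reflection symmetry holds for $I$ {\em if and only if $G$ is convex}. In particular, it is true for $M^+$ and false for $M^-$, for every $\alpha\in(0,2)$ and any two distinct ellipticity constants.

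For convex $G$ we establish a {\em key inequality} that makes the method of moving planes available. It gives radial symmetry in a ball and in the whole space, and monotonicity on a half space. For non-convex $G$ we construct an asymmetric positive solution in a smooth symmetric domain that is convex in the direction of reflection.
\end{abstract}

\section{Introduction}

This paper is concerned with the fully nonlinear nonlocal equation
\be
-Iu=f(u),
\label{eq}
\ee
where
\be
Iu(x)=\int_{\R^n}\frac{G(\delta(u,x,y))}{|y|^{n+\alpha}}\,dy,\qquad \delta(u,x,y)=u(x+y)+u(x-y)-2u(x).
\label{I}
\ee
Throughout, $0<\alpha<2$, $f$ is locally Lipschitz, and
\be
G(0)=0,\qquad 0<c_0\le\frac{G(t)-G(s)}{t-s}\le c_1\quad\mbox{for } s\ne t .
\label{G}
\ee
Solutions are bounded and continuous in $\R^n$, and satisfy the equation in the viscosity sense of \cite{CS1}.

The choices $G(t)=c_1t^+-c_0t^-$ and $G(t)=c_0t^+-c_1t^-$ give the nonlocal Pucci operators $M^+$ and $M^-$ of Caffarelli and Silvestre \cite{CS1}. They are the supremum and the infimum of all linear operators with an even kernel between $c_0|y|^{-n-\alpha}$ and $c_1|y|^{-n-\alpha}$. Uniform ellipticity of nonlocal equations is defined through them.

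Call a bounded open set {\em Steiner symmetric} if it is symmetric about $\{x_1=0\}$ and convex in the $x_1$ direction. By the theorem of Gidas, Ni and Nirenberg \cite{GNN}, in the form given in \cite{BN}, a positive solution of $-\Delta u=f(u)$ that vanishes on the boundary of such a domain is even in $x_1$. The same holds for rotation invariant fully nonlinear equations of second order, including both Pucci equations; see Li \cite{Li} and Da Lio and Sirakov \cite{DS}.

For the fractional Laplacian and other linear operators with decreasing kernels, the method of moving planes was developed in \cite{BLW} \cite{CLO} \cite{FW} \cite{JW} \cite{CLL}. Chen, Li and Li \cite{CLG} extended it to nonlinear operators built on the {\em first} differences $u(x)-u(z)$, and proposed its use for other fully nonlinear nonlocal problems. In these works a point always carries more weight than its more distant mirror image. This property is lost for $M^\pm$, whose linearized kernels jump between the two extreme values on sets that depend on the solution. To our knowledge, no Gidas--Ni--Nirenberg theorem has been proved or disproved for either operator. We show that the two behave in opposite ways.

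Let
$$T_\lambda=\{x_1=\lambda\},\qquad \Sigma_\lambda=\{x_1<\lambda\},\qquad x^\lambda=(2\lambda-x_1,x'),$$
and write $w_\lambda(x)=u(x^\lambda)-u(x)$ and $K(y)=|y|^{-n-\alpha}$. We work with the plane $T_\lambda$ and all the planes to its left at once, through the quantity
\be
m(\lambda)=\sup\{-w_\mu(x)\mid x_1\le\mu\le\lambda\}\ \ge0 .
\label{m}
\ee
We call $(x,\lambda)$ an {\em extremal pair} if $x\in\Sigma_\lambda$ and $-w_\lambda(x)=m(\lambda)$. Our first result is

\begin{mthm} (The Key Inequality.)

Let $G$ be convex and let $(x,\lambda)$ be an extremal pair. If (\ref{eq}) holds near $x$ and near $x^\lambda$, then
\begin{eqnarray}
f(u(x))-f(u(x^\lambda))&\ge&2c_0\int_{\Sigma_\lambda}\big[K(x-z)-K(x-z^\lambda)\big]\,w_\lambda^+(z)\,dz\nonumber\\
&&+\ \frac{c_*\,m(\lambda)}{(\lambda-x_1)^\alpha},
\label{key}
\end{eqnarray}
where $c_*=2c_0\int_{\{y_1>1\}}K(y)\,dy$.
\label{t1}
\end{mthm}

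The new idea is to compare both $u$ and its reflection with the largest function below $u$ that is symmetric and decreasing about $T_\lambda$. Relative to this function, the convexity of $G$ restores the missing order of the weights. Since the bracket in (\ref{key}) is positive, we obtain the three principles on which the method of \cite{CLL} \cite{CLG} rests.

\begin{mthm}
Under the assumptions of Theorem \ref{t1}, the following hold.

(i) (Strong Maximum Principle.) If $m(\lambda)=0$, then $w_\lambda\equiv0$ in $\R^n$.

(ii) (Narrow Region Principle and Decay at Infinity.) If $m(\lambda)>0$, then
$$\frac{f(u(x))-f(u(x^\lambda))}{u(x)-u(x^\lambda)}\ge\frac{c_*}{(\lambda-x_1)^\alpha}.$$
\label{t2}
\end{mthm}

We give three applications. The first concerns the Dirichlet problem
\be
\left\{\begin{array}{ll}
-Iu=f(u)&\mbox{in }\Omega,\\
u=0&\mbox{in }\R^n\setminus\Omega.
\end{array}\right.
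\label{D}
\ee

\begin{mthm}
Let $G$ be convex and let $\Omega$ be Steiner symmetric. Every solution of (\ref{D}) that is positive in $\Omega$ is even in $x_1$ and strictly decreasing in $|x_1|$ within $\Omega$. If $\Omega$ is a ball, it is radial and strictly decreasing.
\label{t3}
\end{mthm}

Next we turn to the whole space.

\begin{mthm}
Let $G$ be convex, and let $u>0$ solve (\ref{eq}) in $\R^n$, with $u(x)\to0$ as $|x|\to\infty$. Assume that
\be
\limsup_{|x|\to\infty}\ |x|^\alpha\sup_{0\le s<u(x)}\frac{f(u(x))-f(s)}{u(x)-s}\le0 .
\label{decay}
\ee
Then $u$ is radial and strictly decreasing about some point.
\label{t4}
\end{mthm}

Condition (\ref{decay}) holds if $f$ is nonincreasing near $0$. It also holds under the hypothesis of \cite{CLG} that $f'(s)\le s^q$ and $u=o(|x|^{-\gamma})$, with $\gamma>0$ and $q\gamma\ge\alpha$.

On a half space, we need neither decay of $u$ nor a sign for $f(0)$.

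\begin{mthm}
Let $G$ be convex, and let $u\ge0$ be a bounded solution of (\ref{D}) in $\Omega=\R^n_+=\{x_1>0\}$. Then either $u\equiv0$ or $u$ is strictly increasing in $x_1$ in $\R^n_+$. In particular, $u\equiv0$ if $u$ tends to zero at infinity, or if (\ref{eq}) has no bounded positive solution in $\R^n$ independent of $x_1$.
\label{t5}
\end{mthm}

Our last result shows that convexity cannot be dispensed with.

\begin{mthm} (Symmetry Breaking.)

(i) Let $n\ge2$, and let $G$ be piecewise $C^1$ and not convex. There exist a smooth, connected, Steiner symmetric domain $\Omega$ and a Lipschitz function $f>0$ such that (\ref{D}) has a positive solution that is not even in $x_1$.

(ii) Let $n\ge1$, and suppose that $G(-2a)<2G(-a)$ for some $a>0$, as happens when $G$ is strictly concave. Then for some Lipschitz $f$, problem (\ref{D}) in the cube $(-1,1)^n$ has a positive solution that is not even in $x_1$.
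\label{t6}
\end{mthm}

Theorems \ref{t3} and \ref{t6}(i) together give the characterization stated in the abstract. For $c_0<c_1$, the Gidas--Ni--Nirenberg theorem thus holds for $M^+u+f(u)=0$ and fails for $M^-u+f(u)=0$, however close $c_1/c_0$ is to $1$ and $\alpha$ is to $2$. The phenomenon is purely nonlocal, since both $(2-\alpha)M^\pm$ converge to rotation invariant uniformly elliptic operators as $\alpha\to2$. Our domain for $M^-$ is not convex, and we leave open whether $M^-$ admits a nonradial positive solution in a ball.

Theorems \ref{t1} and \ref{t2} are proved in Section 2. Section 3 applies them to obtain Theorems \ref{t3}, \ref{t4} and \ref{t5}. Section 4 contains the constructions for Theorem \ref{t6}.

Further work on moving planes for operators with first differences, including the fractional $p$-Laplacian, can be found in \cite{CL} \cite{LX} \cite{BRS} \cite{XY}. Bellman operators built from the kernels $|A^{-1}y|^{-n-\alpha}$ are considered in \cite{DQ}. For the fractional Laplacian, Theorem \ref{t5} is due to \cite{BDGQ} \cite{BGQ}; see also \cite{CGW}.

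\section{The Key Inequality and Maximum Principles}

By (\ref{G}), $M^-(u-v)\le Iu-Iv\le M^+(u-v)$, so $I$ is uniformly elliptic in the sense of \cite{CS1}. It also commutes with rigid motions. We use the following standard facts, in which all functions are bounded and continuous.

\begin{itemize}
\item[(F1)] If $Iu\ge g$ in the viscosity sense near $x$, and a $C^2$ function touches $u$ locally from above at $x$, then the integral $Iu(x)$ converges absolutely and $Iu(x)\ge g(x)$. The analogous statement holds for supersolutions. (Replace $u$ by the test function in $B_r(x)$ and let $r\to0$, as in \cite[Section 3]{CS1}.)

\item[(F2)] If $Iu\ge g_1$ and $Iv\le g_2$ in an open set, then $M^+(u-v)\ge g_1-g_2$ there. A locally uniform limit of uniformly bounded solutions is a solution \cite[Sections 4 and 5]{CS1}.

\item[(F3)] If $|Iu|\le A$ in $B_1$, then for some $\beta>0$,
$$\|u\|_{C^\beta(B_{1/2})}\le C\Big(A+\int_{\R^n}\frac{|u(z)|\,dz}{(1+|z|)^{n+\alpha}}\Big)$$
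(\cite{CS1}, \cite[Section 3.3]{FR}). Suppose $\Omega$ has an exterior ball of radius $\rho$ at each boundary point, $|Iu|\le A$ in $\Omega$, and $u=0$ outside. Then, by the barrier of \cite{CS2}, $u$ has a modulus of continuity in $\R^n$ depending only on $\rho$, $A$, $\sup|u|$, $n$, $\alpha$, $c_0$, $c_1$.

\item[(F4)] Let $\Omega$ be bounded, with exterior balls as in (F3). Let $\underline u$ be a subsolution and $\overline u$ a supersolution of (\ref{eq}) in $\Omega$. If $f$ is nonincreasing and $\underline u\le\overline u$ outside $\Omega$, then $\underline u\le\overline u$ everywhere. For any $f$, if $\underline u\le\overline u$ in $\R^n$ and $\underline u\le0\le\overline u$ outside $\Omega$, then (\ref{D}) has a solution between them. (Comparison follows from (F2). Existence follows from Perron's method \cite{BCI} \cite{Mo} and monotone iteration.)
\end{itemize}

{\bf Proof of Theorem \ref{t1}.} We may take $\lambda=0$. Write $\Sigma=\Sigma_0$, $z^*=(-z_1,z')$, $u^*(z)=u(z^*)$ and $m=m(0)$. For $0<r<|x_1|$, let $K_r=\min\{K,r^{-n-\alpha}\}$, and let $I_r$ be the operator (\ref{I}) with kernel $K_r$.

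\medskip
{\em Step 1. Removing the singularity.} We claim that
\be
f(u(x))-f(u^*(x))\ge I_ru^*(x)-I_ru(x).
\label{s1}
\ee
We double the variables. Let $Q$ be the closed ball with center $x$ and radius $|x_1|$. On $Q$ we have $u-u^*\le m$, with equality at $x$. Fix $\epsilon>0$, and let $(p_j,q_j)$ maximize
$$u(p)-u^*(q)-j|p-q|^2-\epsilon|p-x|^2$$
over $Q\times Q$. Then $p_j,q_j\to x$. For large $j$, comparison with the points $(p_j\pm y,q_j\pm y)$ gives
$$\delta(u,p_j,y)\le\delta(u^*,q_j,y)+2\epsilon|y|^2,\qquad |y|<r .$$
Paraboloids touch $u$ from above at $p_j$ and $u^*$ from below at $q_j$, and both functions solve (\ref{eq}) near $x$. As $K-K_r$ is nonnegative and vanishes outside $B_r$, (F1) yields
\begin{eqnarray*}
f(u(p_j))-f(u^*(q_j))&\ge&Iu^*(q_j)-Iu(p_j)\\
&\ge&I_ru^*(q_j)-I_ru(p_j)-2c_1\epsilon\int_{B_r}|y|^2K(y)\,dy .
\end{eqnarray*}
Letting $j\to\infty$ and then $\epsilon\to0$ proves (\ref{s1}).

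\medskip
{\em Step 2. The symmetric decreasing minorant.} Define
$$v(z)=\min\{u(t,z')\mid |t|\le|z_1|\}.$$
This function is even in $z_1$ and nonincreasing in $|z_1|$, and it lies below both $u$ and $u^*$. If $z\in\Sigma$ and $|t|\le|z_1|$, then $(t,z')=z^\mu$ for some $\mu\in[z_1,0]$. Therefore (\ref{m}) gives
\be
u\le v+m\ \mbox{ in }\Sigma,\qquad v(x)=u^*(x)=u(x)-m .
\label{v}
\ee
Let $h=u^*-v$ in $\Sigma$ and $h=0$ elsewhere. Then $h(x)=0$, and $h\ge w_0^+$ in $\Sigma$. Put
$$\hat z=2x-z,\qquad A(z)=v(z)+v(\hat z)-2v(x),\qquad \Gamma(A,t)=G(A+t)-G(A).$$
For $z\in\Sigma$, both $x_1$ and $z_1$ are negative, so $|2x_1-z_1|\le|2x_1+z_1|$. Hence $v(2x-z)\ge v(2x-z^*)$, that is,
\be
A(z)\ge A(z^*),\qquad z\in\Sigma .
\label{A}
\ee

{\em Step 3. Using convexity.} For $s,t\ge0$, the function $\Gamma(A,t)$ is nondecreasing in $A$, and
$$\Gamma(A,s+t)\ge\Gamma(A,s)+\Gamma(A,t),\qquad \Gamma(A,t)\ge c_0t .$$
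We have $u^*\ge v+h$ in $\R^n$, with equality at $x$. Since $z\mapsto\hat z$ preserves $A(z)$ and $K_r(x-z)$,
\begin{eqnarray}
I_ru^*(x)&\ge&\int_{\R^n}G\big(A(z)+h(z)+h(\hat z)\big)K_r(x-z)\,dz\nonumber\\
&\ge&I_rv(x)+2\int_\Sigma\Gamma(A(z),h(z))\,K_r(x-z)\,dz .
\label{low}
\end{eqnarray}

To bound $I_ru(x)$ from above, note that at most one of $z$ and $\hat z$ lies outside $\Sigma$. If both lie in $\Sigma$, then $\delta(u,x,z-x)\le A(z)$ by (\ref{v}). If $z_1>0$, then $u(z)=v(z)+h(z^*)$, and (\ref{v}) gives
$$\delta(u,x,z-x)\le A(z)+h(z^*)-m .$$
The case $\hat z_1>0$ is symmetric. In the last two cases $|x-z|>r$. Thus
\be
I_ru(x)\le I_rv(x)+2\int_\Sigma\big[\Gamma(A(z^*),h(z))-c_0m\big]K(x-z^*)\,dz .
\label{up}
\ee

By (\ref{A}), we may replace $A(z^*)$ by $A(z)$ in (\ref{up}). Subtracting from (\ref{low}) and using $K_r(x-z)\ge K(x-z^*)$ in $\Sigma$, we find
$$I_ru^*(x)-I_ru(x)\ge2c_0\int_\Sigma\big[K_r(x-z)-K(x-z^*)\big]h(z)\,dz+\frac{c_*m}{|x_1|^\alpha}.$$
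Combine this with (\ref{s1}) and let $r\to0$. Monotone convergence gives (\ref{key}). \qed

{\bf Proof of Theorem \ref{t2}.} If $m(\lambda)=0$, then $w_\lambda\ge0$ in $\Sigma_\lambda$ and the left side of (\ref{key}) vanishes, so $w_\lambda\equiv0$. If $m(\lambda)>0$, drop the integral and divide by $m(\lambda)=u(x)-u(x^\lambda)$. \qed

Let $L>0$ be a Lipschitz constant for $f$ on $[\inf u,\sup u]$. In case (ii) we obtain
\be
\lambda-x_1\ge d_0:=(c_*/L)^{1/\alpha}.
\label{d0}
\ee
The next lemma says that the plane can stop only at a position of symmetry.

\begin{lem}
Let $G$ be convex and $m(\lambda_0)=0$. Suppose there are extremal pairs $(x^j,\mu_j)$ with $m(\mu_j)>0$, $\mu_j\to\lambda_0$ and $x^j$ bounded, such that (\ref{eq}) holds near $x^j$ and near $(x^j)^{\mu_j}$. Then $w_{\lambda_0}\equiv0$.
\label{stop}
\end{lem}

{\bf Proof.} Along a subsequence $x^j\to\bar x$, and $\bar x\in\Sigma_{\lambda_0}$ by (\ref{d0}). Also $m(\mu_j)\to-w_{\lambda_0}(\bar x)\le0$. Hence the left side of (\ref{key}) tends to zero. By Fatou's lemma, $w_{\lambda_0}^+=0$ in $\Sigma_{\lambda_0}$. Since $w_{\lambda_0}\ge0$ there, the lemma follows. \qed

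\section{Applications--Symmetry and Monotonicity of Solutions}

In this section $G$ is convex. The function $m$ is nondecreasing, and its zero set is closed because $u$ is continuous.

Suppose $u\ge0$ tends to zero at infinity and $m(\lambda)>0$. A maximizing sequence in (\ref{m}) eventually has $u(x)\ge m(\lambda)/2$, so it is bounded. Therefore
\be
\mbox{there is an extremal pair $(x,\mu)$ with $\mu\le\lambda$ and $m(\mu)=m(\lambda)$.}
\label{att}
\ee

\subsection{Symmetry in Bounded Domains}

{\bf Proof of Theorem \ref{t3}.} If $T_\lambda$ lies to the left of $\Omega$, then $m(\lambda)=0$. Let
$$\lambda_0=\max\{\lambda\le0\mid m(\lambda)=0\},$$
and suppose $\lambda_0<0$. By (\ref{att}), there are extremal pairs $(x^j,\mu_j)$ with $\lambda_0<\mu_j<0$ and $\mu_j\to\lambda_0$. Since $u(x^j)>0$, the point $x^j$ lies in $\Omega$. By Steiner symmetry, so does $(x^j)^{\mu_j}$. Lemma \ref{stop} gives $w_{\lambda_0}\equiv0$. The bounded set $\Omega=\{u>0\}$ is then symmetric about two parallel planes, which is impossible.

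Thus $m(0)=0$. The same argument applies to $u(-x_1,x')$, so $u$ is even in $x_1$. For $\lambda<0$ we have $m(\lambda)=0$ and, as above, $w_\lambda\not\equiv0$. Theorem \ref{t2}(i) then gives $w_\lambda>0$ in $\Omega\cap\Sigma_\lambda$, which is the strict monotonicity. In a ball, any direction can serve as the $x_1$ direction. \qed

\subsection{Symmetry in the Whole Space}

{\bf Proof of Theorem \ref{t4}.}

{\em Step 1. Starting the plane.} Fix $\Lambda\ge0$. An extremal pair $(x,\mu)$ with $\mu\le\Lambda$ satisfies $\mu-x_1\le\Lambda+|x|$. If moreover $m(\mu)>0$, then Theorem \ref{t2}(ii) and (\ref{decay}) give
\be
|x|\le R(\Lambda)
\label{RL}
\ee
for some constant $R(\Lambda)>0$. By (\ref{att}), it follows that $m(\lambda)=0$ for $\lambda\le-R(0)$.

{\em Step 2. The limiting position.} Since $u$ is positive and tends to zero, $\lambda_0=\sup\{\lambda\mid m(\lambda)=0\}$ is finite. By (\ref{att}), (\ref{RL}) and Lemma \ref{stop}, $u$ is symmetric about $T_{\lambda_0}$. It has no second parallel plane of symmetry, for it would then be periodic. By Theorem \ref{t2}(i), $u$ is strictly increasing in $x_1$ in $\Sigma_{\lambda_0}$.

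In particular, $T_{\lambda_0}$ contains every maximum point of $u$. As the direction is arbitrary, $u$ is radial and strictly decreasing about such a point. \qed

\subsection{Monotonicity and Non-existence on a Half Space}

Here the supremum in (\ref{m}) need not be attained, and translates of $u$ may tend to zero. As in \cite{BGQ} \cite{CGW}, the latter difficulty is handled by a normalized estimate. We use the following form of the Harnack inequality.

\begin{lem}
Let $v\ge0$ be bounded and continuous in $\R^n$, with $|Iv|\le Lv$ in $\R^n_+$. For each closed ball $Q\subset\R^n_+$ there is a constant $C$, independent of $v$, such that $\|v\|_{C^\beta(Q)}\le C\min_Qv$.
\label{har}
\end{lem}

{\bf Proof.} Let $Q'\subset\R^n_+$ be a larger concentric closed ball, and put
$$N=\int_{\R^n}v(z)(1+|z|)^{-n-\alpha}dz,\qquad t=\min_Qv .$$
Take a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $Q$ and supported in $Q'$. The function $v-t\zeta$ has a nonpositive global minimum at some $x\in Q'$, where $v(x)\le t$. By (F1),
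$$Lt\ge Iv(x)\ge-Ct+c\int_{\R^n}(v(z)-t)(1+|z|)^{-n-\alpha}dz .$$
Hence $N\le Ct$.

Next let $d(x)=\dist(x,\partial Q')$. Applying (F3), rescaled to the balls $B_{\epsilon d(x)}(x)$, we get
$$\sup_{Q'}d^nv\le C\epsilon^{-n}N+C\epsilon^\alpha\sup_{Q'}d^nv .$$
For small $\epsilon$ the last term is absorbed. So $v\le CN$ in a fixed neighborhood of $Q$, and another use of (F3) completes the proof. \qed

{\bf Proof of Theorem \ref{t5}.} By (F3), $u$ is uniformly continuous, so $m$ is continuous. Let $\mathcal H$ be the closure, under locally uniform convergence, of the set of translates of $u$ parallel to $T_0$. It is compact and consists of solutions of (\ref{D}). For each of its elements, the quantity (\ref{m}) is at most $m(\lambda)$.

Clearly $m(0)=0$. Suppose that $\lambda_0=\sup\{\lambda\mid m(\lambda)=0\}$ is finite, and let $m_j=m(\lambda_0+1/j)$. Then $m_j>0$ and $m_j\to0$. Translating a maximizing sequence, we find $v_j\in\mathcal H$ and an extremal pair $(x^j,\mu_j)$ for $v_j$ such that
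$$x^j=t_je_1,\qquad 0<t_j<\mu_j,\qquad \lambda_0<\mu_j\le\lambda_0+1/j,$$
$$v_j(x^j)-v_j((x^j)^{\mu_j})=m_j .$$
By (\ref{d0}), $\mu_j-t_j\ge d_0$. Hence $\lambda_0\ge d_0$, and $t_j<\lambda_0$ for large $j$.

Apply (\ref{key}) to $v_j$, keeping only the integral over $\{z_1<0\}$, where $v_j$ vanishes. For each compact $E\subset\{x_1>2\lambda_0\}$ and large $j$, this gives
\be
\int_Ev_j\le C_E\,m_j .
\label{E}
\ee
A subsequential limit $v$ of the $v_j$ therefore vanishes in $\{x_1>2\lambda_0\}$. There
$$|f(0)|=|Iv(x)|\le C(x_1-2\lambda_0)^{-\alpha},$$
and letting $x_1\to\infty$ shows that $f(0)=0$.

Consequently $|Iv_j|\le Lv_j$ in $\R^n_+$. Let $Q$ be the closed ball having the segment from $\frac12\lambda_0e_1$ to $(2\lambda_0+3)e_1$ as a diameter. By Lemma \ref{har} and (\ref{E}), $\|v_j\|_{C^\beta(Q)}\le Cm_j$. Since $m(\lambda_0)=0$, we have $v_j(x^j)\le v_j((x^j)^{\lambda_0})$. Thus
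$$m_j\le v_j((x^j)^{\lambda_0})-v_j((x^j)^{\mu_j})\le Cm_j(\mu_j-\lambda_0)^\beta,$$
which is false for large $j$.

Hence $m\equiv0$, and $u$ is nondecreasing in $x_1$. Suppose $w_\lambda(x)=0$ for some $0<x_1<\lambda$. Then $w_\lambda\equiv0$ by Theorem \ref{t2}(i), so $u=0$ for $x_1>2\lambda$, and $u\equiv0$ by monotonicity. Finally, if $u\not\equiv0$, then $u(\cdot+je_1)$ converges to a bounded positive solution in $\R^n$ that is independent of $x_1$. \qed

\section{Symmetry Breaking When $G$ Is Not Convex}

We first take a nonincreasing $f$ with a very steep slope $-k$ near a level $a$. The solution is then unique, hence even, and it has a plateau near that level. Non-convexity of $G$ lets us place a local maximum of the plateau on each side of $T_0$. We then change $f$ so that only one of the two is lifted.

The use of ordered barriers to select an asymmetric state goes back to Matano's work on dumbbell domains \cite{Ma}. There the geometry separates the two halves. Here the domain is convex in $x_1$, and it is the operator that separates them.

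Fix a smooth $\xi$ with $0\le\xi\le1$, $\xi=1$ on $B_{1/2}$ and $\xi=0$ outside $B_1$. Write $\xi_{\rho,p}(x)=\xi((x-p)/\rho)$. For $t\ge0$,
\be
|I(t\xi_{\rho,p})|\le C_1t\rho^{-\alpha}\ \mbox{ in }\R^n,\qquad -I(t\xi_{\rho,p})\ge ct\rho^{-\alpha}\ \mbox{ in }B_{\rho/2}(p).
\label{bump}
\ee
As before, a star denotes reflection in $T_0$.

\subsection{Two Lemmas on Plateaus}

\begin{lem}
Let $u_k$ be uniformly bounded, with $u_k\to U$ in $L^1(\R^n)$ along a sequence $k\to\infty$. Suppose that in an open set $P$ the functions $v_k=k(a-u_k)$ are locally uniformly bounded and $-Iu_k=v_k$. Then $U=a$ in $P$, and $v_k\to V:=-IU$ locally uniformly in $P$.
\label{plateau}
\end{lem}

{\bf Proof.} The first assertion is clear, and it implies that $V$ is continuous in $P$. Let $\bar B_{2d}(p)\subset P$, let $A>0$ bound $|v_k|$ on this ball, and let $0<\rho<d$. The maximum of $v_k(x)-3A|x-p|^2/\rho^2$ over the ball is attained at some $x\in B_\rho(p)$. There a paraboloid touches $u_k$ from below, and $\delta(u_k,x,y)\ge-6A|y|^2/(k\rho^2)$ for $|y|<d$. By (F1),
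$$v_k(p)\le v_k(x)\le\frac{C}{k\rho^2}-\int_{|y|>d}G(\delta(u_k,x,y))K(y)\,dy\le\sup_{B_\rho(p)}V+o(1).$$
The error is locally uniform in $p$. The lower bound is proved in the same way. Let $k\to\infty$ and then $\rho\to0$. \qed

\begin{lem}
Let $Z$ be a bounded open set with $\bar Z\subset\{x_1>0\}$, and let $V\in C(\bar Z)$ satisfy
\be
\min_{\bar Z}V<\min_{\partial Z}V .
\label{well}
\ee
Let $\phi$ be Lipschitz and nondecreasing, with $\phi(s)=s$ in a neighborhood of $V(\bar Z)$. Then there exist $\theta,k_0>0$ with the following property.

Let $k\ge k_0$, and let $\Omega\supset\bar Z$ be Steiner symmetric, with exterior balls as in (F3). Let $u$ be an even solution of $-Iu=\phi(k(a-u))$ in $\Omega$, vanishing outside, such that
$$|k(a-u)-V|\le\theta\quad\mbox{on }\bar Z .$$
Then for some Lipschitz $f$ with $f(t)\ge\phi(k(a-t))$, problem (\ref{D}) has a solution $\tilde u\ge u$ that is not even in $x_1$.
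\label{lift}
\end{lem}

{\bf Proof.} Let $V_0=\min_{\bar Z}V=V(p)$. Choose $0<\gamma<\min_{\partial Z}V-V_0$ so small that $\phi(s)=s$ within distance $2\gamma$ of $V(\bar Z)$. The set $Z'=\{x\in Z\mid V(x)<V_0+\gamma\}$ has compact closure in $Z$.

Let $\psi(x)=(1-|x|^2)_+^3$. The function $M^-\psi$ is continuous, and it is positive for $|x|\ge1$. So there are $\psi_0\in(0,1)$ and $C_2\ge1$ with
\be
\psi-M^-\psi\le0\ \mbox{ where }\psi\le\psi_0,\qquad \psi-M^-\psi\le C_2\ \mbox{ in }\R^n .
\label{psi}
\ee
Put $\gamma'=\gamma/C_2$ and $\theta=\gamma'\psi_0/5$. Take a smooth $\chi$ with $\theta\le\chi\le\gamma$, equal to $\theta$ on $(Z')^*$ and to $\gamma$ outside $Z^*$. Choose $k_0$ so that for $k\ge k_0$ we have $M^+\chi\le k\theta$, the ball $B$ with center $p$ and radius $k^{-1/\alpha}$ lies in $Z$, and $V\le V_0+\theta$ on $B$.

Let $H:\R\to[0,1]$ be Lipschitz, with $H(s)=1$ for $s\le V_0-3\theta$ and $H(s)=0$ for $s\ge V_0-2\theta$. Define
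$$f(t)=\phi\big(s+\gamma H(s)\big),\quad\mbox{where } s=k(a-t),$$
and
$$\underline u(x)=u(x)+\frac{\gamma'}{k}\psi\big(k^{1/\alpha}(x-p)\big),\qquad \overline u=u+\frac{\chi}{k}.$$
Write $v=k(a-u)$. Below, $\psi$ and $M^-\psi$ are evaluated at $k^{1/\alpha}(x-p)$.

{\em The function $\underline u$ is a subsolution.} We have $-I\underline u\le\phi(v)-\gamma'M^-\psi$. Outside $B$, this is at most $\phi(v)\le f(\underline u)$. In $B$, the required inequality reads
$$\gamma'(\psi-M^-\psi)\le\gamma H(v-\gamma'\psi).$$
It follows from (\ref{psi}), because where $\psi>\psi_0$ we have $v-\gamma'\psi\le V_0+2\theta-5\theta$, and so $H=1$.

{\em The function $\overline u$ is a supersolution.} We have $-I\overline u\ge\phi(v)-M^+\chi/k$. Outside $Z^*$, the function $\chi$ takes its maximum value $\gamma$. There $M^+\chi\le0$ and $f(\overline u)\le\phi(v)$. In $Z^*$, the evenness of $v$ and the definition of $Z'$ give $v-\chi\ge V_0-2\theta$. Hence $H(v-\chi)=0$, and
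$$f(\overline u)=v-\chi\le v-\theta\le\phi(v)-M^+\chi/k .$$

Since $\chi=\gamma\ge\gamma'$ on $B$, we have $\underline u\le\overline u$. By (F4) there is a solution $\tilde u$ between them, and
$$\tilde u(p)-\tilde u(p^*)\ge\underline u(p)-\overline u(p^*)=(\gamma'-\theta)/k>0 .$$
This proves the lemma. \qed

\subsection{Asymmetric Solutions in a Cube}

{\bf Proof of Theorem \ref{t6}(ii).} Let $\Omega=(-1,1)^n$, and let $u_k$ solve (\ref{D}) with $f(t)=k(a-t)$. By (F4), $u_k$ exists, is unique and even, and $0\le u_k\le a$. Comparison with the functions in (\ref{bump}) shows that $u_k>0$ in $\Omega$ and
$$k(a-u_k(x))\le C_1a\,\dist(x,\partial\Omega)^{-\alpha}.$$
So Lemma \ref{plateau} applies with $P=\Omega$ and $U=a\mathbf 1_\Omega$.

Put $b=2G(-a)-G(-2a)>0$. For $x\in\Omega$, both points $x\pm y$ lie in $\Omega$ exactly when $y$ lies in the box $\Omega_x=\{y\mid |y_i|<1-|x_i|\mbox{ for all }i\}$. Counting how many of these two points fall outside $\Omega$, we obtain
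$$V(x)=2\big(b-G(-a)\big)\int_{\R^n\setminus\Omega}K(x-z)\,dz-b\int_{\R^n\setminus\Omega_x}K(y)\,dy .$$
The first integral is smooth and even in $x_1$. The second has a positive right derivative in $x_1$ at $x_1=0$. Thus $V$ has no minimum point on $T_0$. Also $V(x)\ge c\,\dist(x,\partial\Omega)^{-\alpha}$ by (\ref{G}). Hence (\ref{well}) holds for some open $Z$ with $\bar Z\subset\Omega\cap\{x_1>0\}$. Apply Lemma \ref{lift} with $\phi(s)=s$ and $k$ large. \qed

\subsection{The General Case}

The cube construction does not apply to $M^-$, for which $b=0$. We use instead a long tube placed midway between a large ball and a small ball. A point $x$ of the tube feels a point $z$ of the small ball with a weight close to $G'(u(2x-z)-2a)$, and $2x-z$ sweeps across the large ball as $x$ moves along the tube. If $G'$ decreases somewhere, this weight increases somewhere as $x$ moves away from $T_0$.

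\medskip
{\bf Proof of Theorem \ref{t6}(i).} There are $t_1<t_2$ and $g_0,\epsilon_0>0$ such that
\be
G'\ge g_0+\epsilon_0\ \mbox{ on }[t_1-\epsilon_0,t_1+\epsilon_0],\qquad G'\le g_0\ \mbox{ on }[t_2-\epsilon_0,t_2+\epsilon_0].
\label{nc}
\ee
Fix $a>0$ such that $a_i:=t_i+2a>0$ for $i=1,2$. Fix $\rho_0\ge1$ with $C_1a\rho_0^{-\alpha}\le1/2$. The remaining parameters are chosen in the order
$$\rho_1,\ R,\ \sigma,\ R_1,\ r,\ D,\ \ell,\ k,$$
with $\sigma$ and $r$ small and the others large, each in terms of its predecessors. Constants $c,C$ depend only on $n,\alpha,G,a,\rho_0$. Constants $C'$ may also depend on $\rho_1,R,\sigma,R_1,r$, but not on $D,\ell,k$.

Let $\Omega=\Omega_0\cup\Omega_1\cup\Omega_2$, where
$$\Omega_0=\{|x_1|<\ell,\ |x'|<R\},\qquad \Omega_1=B_{R_1}(De_2),\qquad \Omega_2=B_r(-De_2).$$
This set is Steiner symmetric and has exterior balls of radius $1$. We make it connected in Step 4. Put
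$$\phi(s)=\min\{1,\max\{\sigma,s\}\},\qquad f_k(t)=\phi(k(a-t)),\qquad \kappa=D^{-n-\alpha}.$$
By (F4) and (\ref{bump}), problem (\ref{D}) with $f=f_k$ has a unique solution $u=u_k\ge0$.

\medskip
{\em Step 1. Basic bounds.} At a maximum point of $u$, (F1) gives $1\ge cR_1^{-\alpha}\max u$, because $u$ vanishes on a ball of radius $R_1$ within distance $CR_1$. Thus $u\le CR_1^\alpha$. In the same way, at a maximum point $x$ of $u$ over $\Omega_0$,
$$f_k(u(x))\ge cR^{-\alpha}u(x)-CR_1^\alpha D^{-\alpha}\ge cR^{-\alpha}u(x)-\sigma .$$
Take $\sigma<\min\{1/4,\ caR^{-\alpha}/6\}$. If $u(x)\ge a-2\sigma/k$, then $f_k(u(x))\le2\sigma$ and $u(x)\ge a/2$, which contradicts this inequality. Hence $u<a-2\sigma/k$ in $\Omega_0$.

Let $P=\{x\mid\dist(x,\R^n\setminus\Omega_0)>\rho_0\}$. For $p\in P$, the function $(a-\frac1{2k})\xi_{\rho_0,p}$ is a subsolution. Therefore
\be
2\sigma\le k(a-u)\le\tfrac12\quad\mbox{and}\quad -Iu=k(a-u)\qquad\mbox{in }P .
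\label{P}
\ee

Since $f_k\ge\sigma$, (\ref{bump}) also gives $u\ge c\sigma\rho^\alpha$ on $B_{\rho/2}(p)$ whenever $B_\rho(p)\subset\Omega$. For large $R_1\ge8R$, it follows that
\be
u\ge a_2+1\ \mbox{ on }B_{R_1/2}(De_2),\qquad N:=\int_{\Omega_2}u\ge\frac1{C'} .
\label{N}
\ee
By (F3), the modulus of continuity of $u$ is independent of $r,D,\ell,k$. We choose $r$ so that
\be
|u(z)-u(\tilde z)|\le\epsilon_0/2\quad\mbox{whenever }|z-\tilde z|\le r .
\label{osc}
\ee
In particular, $u\le\epsilon_0/2$ on $\Omega_2$.

\medskip
{\em Step 2. The solution is almost independent of $x_1$ in the tube.} Let $u^0=u\mathbf 1_{\Omega_0}$. If $x\in\Omega_0$ and $z\in\Omega_i$ with $i=1$ or $2$, then $2x-z\notin\Omega_0\cup\Omega_i$. Hence, in $\Omega_0$,
\be
Iu(x)=Iu^0(x)+S_1(x,u(x))+S_2(x,u(x)),
\label{split}
\ee
where
\begin{eqnarray*}
S_1(x,t)&=&2\int_{\Omega_1}\Gamma\big(-2t,\,u(z)\big)K(x-z)\,dz,\\
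S_2(x,t)&=&2\int_{\Omega_2}\Gamma\big(u(2x-z)-2t,\,u(z)\big)K(x-z)\,dz,
\end{eqnarray*}
and $\Gamma(A,s)=G(A+s)-G(A)$ as before. For $x\in\Omega_0$,
\be
\begin{array}{ll}
0\le S_2\le CN\kappa,\qquad&0\le S_1\le C'\kappa,\\[2pt]
|\nabla_xS_1|\le C'\kappa/D,\qquad&|\partial_tS_1|\le C'(D+|x_1|)^{-n-\alpha}.
\end{array}
\label{S}
\ee

For $0<h\le R_1$, put $w=u^0(\cdot+he_1)-u^0$, so that $|w|\le a$. We claim that
\be
|w|\le CN\kappa+1/k\qquad\mbox{for }|x_1|\le\ell/4 .
\label{w}
\ee
Let $\zeta=\zeta(x_1)\in[0,1]$ be smooth, equal to $0$ for $|x_1|\le\ell/4$ and to $1$ for $|x_1|\ge\ell/2$, with $M^+\zeta\le C\ell^{-\alpha}$. Suppose that $\eta=\max(w-a\zeta)$ exceeds $1/k$, and is attained at $x$. Then $|x_1|<\ell/2$, and (\ref{P}) forces $R-\rho_0\le|x'|<R$. The function $w$ vanishes on $\{|z'|\ge R\}$, which contains a half space within distance $\rho_0$ of $x$. Thus
$$M^+w(x)\le C\ell^{-\alpha}-c\eta .$$

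On the other hand, $u(x+he_1)-u(x)=\eta+a\zeta(x)>0$, and $f_k$ is nonincreasing. So (F1), (F2), (\ref{split}) and (\ref{S}) give
$$M^+w(x)\ge-CN\kappa-C'\kappa/D-C'\kappa\eta-C'\ell^{-\alpha}.$$
For the last term we used that $|x_1|\ge\ell/4$ if $\zeta(x)\ne0$. Since $N\ge1/C'$, taking $D$ and then $\ell$ large yields $\eta\le CN\kappa$. The same argument applies to $-w$, and (\ref{w}) follows.

\medskip
{\em Step 3. A local maximum away from $T_0$.} By (F3), $u_k\to U$ uniformly along a sequence $k\to\infty$. By (\ref{P}) and Lemma \ref{plateau}, $k(a-u_k)$ converges locally uniformly in $P$ to
$$V=-IU=-IU^0-S_1(\cdot,a)-S_2(\cdot,a),\qquad 2\sigma\le V\le\tfrac12 .$$
From now on, $U^0$, $S_1$, $S_2$ and $N$ are formed with $U$. The estimates (\ref{N}), (\ref{osc}), (\ref{S}) and (\ref{w}) pass to the limit. Define
$$\tau(x)=U(2x+De_2),\qquad d(x)=\dist(x,\R^n\setminus\Omega_0),$$
$$Z=\{x\mid x_1>0,\ d(x)>\rho_1,\ \tau(x)<a_2\}.$$
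By (\ref{N}), $\tau>a_2$ on $T_0\cap\Omega_0$, so $\bar Z\subset P\cap\{x_1>0\}$. In $\Omega_0$ we have $\tau(x)=0$ for $|x|\ge R_1/2$, so $R_1e_1\in Z$. We verify (\ref{well}) by showing that no $x\in\partial Z$ minimizes $V$ over $\bar Z$.

Suppose first that $d(x)=\rho_1$. Since $0\le U^0\le a$, with $U^0=a$ in $P$,
$$V(x)\ge c\rho_1^{-\alpha}-C'\kappa>CR^{-\alpha}\ge V(R_1e_1),$$
provided $R$ and $D$ are large.

Otherwise $d(x)>\rho_1$ and $\tau(x)=a_2$, so $|x|<R_1/2$. By continuity, $\tau(x+he_1)=a_1$ for some $h\in(0,R_1)$, and then $x+he_1\in Z$. For $z\in\Omega_2$, (\ref{osc}) shows that $U(2x-z)-2a$ is within $\epsilon_0/2$ of $t_2$, and that $U(2(x+he_1)-z)-2a$ is within $\epsilon_0/2$ of $t_1$. Also $U(z)\le\epsilon_0/2$, and both $K(x-z)$ and $K(x+he_1-z)$ are within $C'\kappa/D$ of $\kappa$. By (\ref{nc}),
$$S_2(x+he_1,a)-S_2(x,a)\ge2\epsilon_0N\kappa-C'\kappa/D .$$

For $\rho_1\ge2\rho_0$, the function $W=U^0(\cdot+he_1)-U^0$ vanishes on $B_{\rho_1/2}(x)$. By (\ref{w}),
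$$|IU^0(x+he_1)-IU^0(x)|\le2c_1\int_{\R^n}|W(z)|K(x-z)\,dz\le CN\kappa\rho_1^{-\alpha}+C\ell^{-\alpha}.$$
Together with the gradient bound in (\ref{S}), these estimates give
$$V(x+he_1)-V(x)\le(C\rho_1^{-\alpha}-2\epsilon_0)N\kappa+C'\kappa/D+C\ell^{-\alpha}.$$
The right side is negative if $C\rho_1^{-\alpha}\le\epsilon_0$ and $D$, $\ell$ are large. This proves (\ref{well}).

Let $\theta$ and $k_0$ be given by Lemma \ref{lift}. Fix $k\ge k_0$ such that $u=u_k$ satisfies
\be
|k(a-u)-V|\le\theta/2\quad\mbox{on }\bar Z .
\label{close}
\ee

{\em Step 4. Connecting the domain.} Let $E$ be the union of $\bar\Omega$ and the segment from $-De_2$ to $De_2$. For small $\nu>0$, mollify the indicator of the $\nu/3$-neighborhood of $E$ with a radially nonincreasing kernel supported in $B_{\nu/3}$. The result equals $1$ on $E$, and is even and nonincreasing in $|x_1|$. Take its superlevel set at a regular value in $(0,1)$, and let $\Omega^\nu$ be the component containing $E$. This domain is smooth and Steiner symmetric, and it lies within distance $\nu$ of $E$.

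Let $u^\nu$ solve (\ref{D}) in $\Omega^\nu$ with $f=f_k$. It is even, positive in $\Omega^\nu$, and bounded uniformly in $\nu$. By comparison in $\Omega$,
$$u\le u^\nu\le u+\eta_\nu,\qquad\mbox{where }\eta_\nu=\max_{\R^n\setminus\Omega}u^\nu .$$
We show that $\eta_\nu\to0$. If not, then $\eta_\nu\ge\eta>0$ along a sequence, and this maximum is attained at some $p_\nu\in\Omega^\nu\setminus\Omega$. The components of $\Omega$ are convex and $n\ge2$, so the complement of $\Omega^\nu$ fills a fixed fraction of $B_{C\nu}(p_\nu)$.

Given a small $\epsilon>0$, choose $\rho>0$, independent of $\nu$, with $u\le\epsilon\eta$ on $\bar B_\rho(p_\nu)$. The maximum of $u^\nu+2\epsilon\eta\,\xi_{\nu,p_\nu}$ over this ball is attained at some $x\in B_\nu(p_\nu)$ with $u^\nu(x)\ge\eta$. By (F1),
$$1\ge-Iu^\nu(x)\ge(c-C\epsilon)\,\eta\,\nu^{-\alpha}-C\rho^{-\alpha}\max u^\nu .$$
For $C\epsilon<c$, this fails as $\nu\to0$.

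Thus $u^\nu\to u$ uniformly. By (\ref{close}), Lemma \ref{lift} applies to $u^\nu$ in $\Omega^\nu$ for small $\nu$. It provides a Lipschitz function $f\ge\sigma$ and a positive solution that is not even in $x_1$. \qed

\end{document}
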